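# Continuum many solutions to Friedman's Problem 41

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $2^{\aleph_0}$ pairwise incomparable intermediate logics that are structurally complete and have the disjunction property. This refutes the uniqueness part of Problem 41 in Friedman's 1975 list. The same construction shows that it is undecidable whether a finite frame validates Medvedev's logic.

## 1. Introduction

Problem 41 of Friedman [5] asks whether there is a set $L$ of propositional formulas satisfying the following conditions, and whether it is unique:

- $\bot\notin L$;
- $A\wedge B\in L$ iff $A\in L$ and $B\in L$;
- $A\vee B\in L$ iff $A\in L$ or $B\in L$;
- $A\to B\in L$ iff $\sigma A\in L$ implies $\sigma B\in L$ for every substitution $\sigma$.

An intermediate logic satisfies these conditions exactly when it is structurally complete and has the disjunction property. Call it a *Friedman logic*.

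**Previous results.** Prucnal [12, 13] proved that Medvedev's logic $\mathsf{ML}$ is a Friedman logic, and that it is the greatest one. Other existence proofs are in [2, 11]. To my knowledge, no second Friedman logic was known. Almeida and Knudstorp [1] and Pawlowski [10] recently proved that $\mathsf{ML}$ is undecidable.

The preprint [9] announces non-uniqueness for substitutional necessity, the subject of Friedman's modal Problem 42. I know only its title and bibliography, and I do not claim modal non-uniqueness itself as new. That statement does not imply the intuitionistic one, since distinct modal logics can have the same intuitionistic fragment.

**New results.** The join $*$ of frames is defined in §2.

**Theorem 1.**

(a) There are $2^{\aleph_0}$ pairwise incomparable Friedman logics with the finite model property.

(b) There is a finite frame $H$ such that the logic of the frames $H*\dots*H$ is a Friedman logic other than $\mathsf{ML}$. Thus uniqueness fails even among logics with computably enumerable (c.e.) complement.

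**Theorem 2.** The set of finite rooted frames validating $\mathsf{ML}$ is $\Sigma^0_1$-complete. Equivalently, $\mathsf{ML}$ is $\Pi^0_1$-complete already on Jankov formulas.

Theorem 2 strengthens the undecidability theorem of [1, 10]. In §8 we also deduce that Problem 42 has continuum many solutions containing Grzegorczyk's logic.

**Method.** Our criterion for structural completeness has a parallel in the core semantics of Nakov and Quadrellaro [8]. If an algebra is generated by a distinguished core, every valuation is a substitution followed by a valuation into the core. If the core is the image of a term, passing to the core is itself a substitution. For $\mathsf{ML}$ that term is $\neg\neg x$, and one recovers the usual proof of structural completeness [11].

Our analogues of cores are defined by much more complicated tuples of terms (§3). From a c.e. family $\mathcal F$ of frames we compute one finite frame $H$ with two properties (§§4–7):

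- $H$ has a definable core whenever a member of $\mathcal F$ is available;
- $H$ can occur only if a member of $\mathcal F$ occurs.

The recursion theorem then produces frames that supply their own cores. Encoding computations in coloured Medvedev frames is in the spirit of [1, 10], but no result of those papers is used.

## 2. Frames and joins

We draw Kripke frames upside down. A *frame* is a finite poset with a greatest element, its *root*. A point sees the points below it, and variables are interpreted by down-sets. *Atoms* are minimal points, and the atoms of $x$ are those below $x$. *Cones* are the sets ${\downarrow}x$.

A *morphism* is a map with $f({\downarrow}x)={\downarrow}f(x)$ for all $x$. It maps the atoms of $x$ onto the atoms of $f(x)$. It is onto iff it preserves the root, and its target is then an *image* of its source. By Jankov's theorem (see [3]), if a class $\mathcal K$ of frames is closed under cones, then a frame validates $\operatorname{Log}\mathcal K$ iff it is an image of a member of $\mathcal K$.

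Let $X^+$ be $X$ with a new least element $\varnothing$. Maps are extended by $\varnothing\mapsto\varnothing$. The *join* of frames is
$$X_1*\dots*X_n=(X_1^+\times\dots\times X_n^+)\setminus\{(\varnothing,\dots,\varnothing)\}.$$
A coordinate is *present* if it is not $\varnothing$, and to *delete* it is to replace it by $\varnothing$. Points with disjoint sets of present coordinates can be merged into one point. Each factor is a cone of the join, and cones of joins are joins of cones. Morphisms of the factors induce a morphism of the joins.

The *Medvedev frame* $M_n$ is the join of $n$ one-point frames, that is, the poset of nonempty subsets of an $n$-element set. By definition, $\mathsf{ML}=\operatorname{Log}\{M_n:n\ge1\}$.

**Lemma 2.1** ([7]). Every frame $K$ with a least element is an image of a Medvedev frame.

*Proof.* Let $Z\subseteq K\sqcup\{z\}$ be nonempty. If $z\in Z$ and $(K\setminus Z)\cup\{\text{root}\}$ is a chain, let $f(Z)$ be the minimum of this chain. Otherwise let $f(Z)$ be the least element of $K$. Then $f$ is monotone and preserves the root. If $t<f(Z)$, then $f(Z\setminus\{t\})=t$. ∎

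An *exact cover* of $X$ is an onto morphism $F:Y_1*\dots*Y_n\to X$ such that, for each $i$, all atoms of $Y_i$ have the same image. For a set $C$ of atoms of $X$, let $y|C$ be obtained from $y$ by deleting the coordinates whose atoms are not sent into $C$.

**Lemma 2.2.** Let $F$ be an exact cover of $X$. For each $x\in X$ there is a greatest element $x|C\le x$ of $X^+$ whose atoms all lie in $C$, and
$$F(y|C)=F(y)|C.$$
If $C,C'$ partition the atoms into nonempty sets, then $x\mapsto(x|C,x|C')$ is a morphism $X\to X_C*X_{C'}$, where $X_C={\downarrow}(\text{root}|C)$.

*Proof.* The atoms of $F(y|C)$ lie in $C$. Suppose $u\le F(y)$ has all its atoms in $C$, and write $u=F(y')$ with $y'\le y$. Every atom of $y'$ is sent into $C$, so $y'\le y|C$. This proves the first statement.

The map in the second statement is monotone. Given $(u,u')\le(F(y)|C,F(y)|C')$, lift $u$ below $y|C$ and $u'$ below $y|C'$, and merge the lifts into $y'\le y$. Then $F(y')\le F(y)$ is sent to $(u,u')$. ∎

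A nonempty class of frames is *good* if it is closed under isomorphisms, cones and joins, and every member has an exact cover with factors in the class. The Medvedev frames form a good class.

Let $\langle\mathcal G\rangle$ be the class of frames isomorphic to joins of cones of members of $\mathcal G$. Exact covers restrict to cones and combine over joins. Hence, for nonempty $\mathcal G$:

$(\dagger)$ If every member of $\mathcal G$ has an exact cover with factors in $\langle\mathcal G\rangle$, then $\langle\mathcal G\rangle$ is good.

## 3. Definable frames

A *model* is a frame with a valuation by down-sets. A *condition* is a classical modal formula, where $\Box$ and $\Diamond$ at $x$ range over ${\downarrow}x$.

Every condition is equivalent to a Boolean combination of intuitionistic formulas, and every condition $\Box\gamma$ is equivalent to a single one. This follows by induction, using conjunctive normal form: for intuitionistic $A_i,B_j$, the box of the classical implication from $\bigwedge A_i$ to $\bigvee B_j$ is the intuitionistic implication.

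A *definable labelling* over $\mathcal K$, with values in a finite set $E$, is a family of conditions indexed by $E$ that partitions every model on every $X\in\mathcal K$. Each such model thus gets a map $X\to E$. A frame $G$ is *definable over* $\mathcal K$ if some definable labelling with values in $G$ is a morphism in every model and is onto in at least one.

**Lemma 3.1.** If $\mathcal K$ is good and all its members are definable over $\mathcal K$, then $L=\operatorname{Log}\mathcal K$ is a Friedman logic.

*Proof.* Countermodels to $A$ and $B$ sit as disjoint cones in their join. This gives the disjunction property.

Suppose $A\to B\notin L$. Choose $G\in\mathcal K$ and a valuation $V$ making $A$ true everywhere and $B$ false at the root. Let $f$ be the labelling that defines $G$. The set $f^{-1}(V(p))$ is defined by a fixed condition $\gamma_p$ and is always a down-set. So it is defined by $\Box\gamma_p$, hence by an intuitionistic formula $\sigma(p)$.

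Since $f$ is always a morphism, $\sigma A\in L$. In a model where $f$ is onto, $\sigma B$ fails. ∎

**Lemma 3.2.** Let $\mathcal K$ be good, let $S$ be definable over $\mathcal K$, and let $\mu$ be a definable labelling. Suppose that, for a fixed function $\Phi$, the map
$$(x,s)\mapsto\Phi(\mu(x),s)$$
is a morphism $X*S\to G$ for every model on every $X\in\mathcal K$, and is onto for some model. Then $G$ is definable over $\mathcal K$.

*Proof.* Let $\nu$ define $S$, and let $q$ be a fresh variable. In a model on $X\in\mathcal K$, let $C$ be the set of atoms satisfying $q$, and let $C'$ be the set of other atoms. Put
$$f(x)=\Phi\bigl(\mu(x|C),\nu(x|C')\bigr).$$
This is the composite $X\to X_C*X_{C'}\to X_C*S\to G$, with a factor omitted if $C$ or $C'$ is empty. So it is a morphism.

To see that $f$ is definable, note that $p$ is equivalent to $\neg\Diamond\neg p$. Hence every condition is a Boolean combination of conditions $\Diamond\gamma$. The statement "$x|C\ne\varnothing$ and $\Diamond\gamma$ holds at $x|C$" is expressed at $x$ by $\Diamond(\gamma\wedge\Box\Diamond q)$. For $C'$ use $\Diamond(\gamma\wedge\Box\neg q)$.

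Finally, take a model on $X_1$ for which the given map is onto, and one on $X_2$ for which $\nu$ is onto. On $X_1*X_2$ take the union of the two valuations, except that $q$ is true exactly on $X_1$. Then $f$ preserves the root. ∎

The one-point frame is definable, and images of definable frames are definable. Taking $\Phi$ to be the identity shows that joins of definable frames are definable. With Lemma 2.1 this gives:

$(\ddagger)$ Every join of frames with least elements is definable over every good class.

## 4. Encoding a c.e. family of frames

A *problem* is a finite poset $P$ with a nonempty finite list of *requirements* $(A_j,B_j)$, each a pair of up-sets of $P$. A *partial solution* on $X$ is a monotone map $\sigma:X\to P$ such that, whenever $\sigma(x)\in A_j$:

- $x$ is not an atom, and
- $\sigma(y)\in A_j\setminus B_j$ for some $y\le x$.

It is a *solution* if also $\sigma(\text{root})\in\bigcap_jA_j$. Solutions pull back along onto morphisms.

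Let $(\mathcal F_e)$ be a standard enumeration of the c.e. sets of frames with at least two points.

**Proposition 4.1.** From $e$ one can compute a problem $\Pi_e$ with the following properties.

(a) If $G\in\mathcal F_e$, then $G*M_n$ has a solution for some $n$.

(b) If $\mathcal K$ is good and $X\in\mathcal K$ has a solution, then some member of $\mathcal F_e$ is an image of some $X'\in\mathcal K$. If $X=M_n$, one can take $X'=M_m$ with $m\le n$.

### A first-order description

For a frame $G$, let $U(G)$ be the set of its up-sets, with five relations:

- $\mathrm{Meet}(u,v,w)$: $w=u\cap v$;
- $\mathrm{Join}(u,v,w)$: $w=u\cup v$;
- $\mathrm{Zero}(u)$: $u$ is empty;
- $\mathrm{One}(u)$: $u=G$;
- $\mathrm{Gap}(u,v)$: $u={\uparrow}t$ and $v={\uparrow}t\setminus\{t\}$ for some $t\in G$.

We can compute an equality-free relational sentence $\theta$ such that:

($\theta$1) For each $G\in\mathcal F_e$, some finite model of $\theta$ contains $U(G)$ and has no further tuples in these five relations.

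($\theta$2) Every finite model of $\theta$ contains a copy of $U(G)$ for some $G\in\mathcal F_e$.

Indeed, run a machine listing the structures $U(G)$ for $G\in\mathcal F_e$. Consider the structures, of any size $m$, that consist of isolated elements and a copy of a structure listed within $m$ steps. This class is in NP, uniformly in $e$. Fagin's theorem [4], whose proof is effective, gives an existential second-order definition of it. Drop the second-order quantifiers, and replace equality by a new symbol axiomatized as a congruence. For ($\theta$2), choose representatives of the congruence classes.

Assume that $\theta$ uses only $\neg,\wedge,\exists$ and the variables $v_1,\dots,v_r$, where $r\ge3$ bounds all arities. Let $\Psi$ consist of its subformulas and the formulas $\mathrm{Meet}(v_1,v_2,v_3)$, $\mathrm{Join}(v_1,v_2,v_3)$, $\mathrm{Zero}(v_1)$, $\mathrm{One}(v_1)$, $\mathrm{Gap}(v_1,v_2)$. We omit the arguments of these five.

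The set of *sorts* is $\mathsf S=\{d,v_1,\dots,v_r,w_1,\dots,w_r,o,o'\}$. We introduce Boolean symbols called *tables*, each with a *support*:

- $[\psi]$ for $\psi\in\Psi$, supported on the free variables of $\psi$;
- $[R]$ for each $k$-ary relation symbol $R$, supported on $w_1,\dots,w_k$;
- $[s\approx s']$ for each unordered pair of distinct sorts other than $o,o'$, supported on $s,s'$.

Add the dummy sorts $o,o'$ to every support. The *universal laws* are the following, for the formulas that belong to $\Psi$:
$$[\theta],\qquad[\neg\psi]\leftrightarrow\neg[\psi],\qquad[\psi\wedge\chi]\leftrightarrow[\psi]\wedge[\chi],\qquad[\psi]\to[\exists v_i\psi],$$
$$[d\approx v_i]\wedge[d\approx w_j]\to[v_i\approx w_j],\tag{1}$$
$$\bigwedge_{j\le k}[v_{i_j}\approx w_j]\to\bigl([R(v_{i_1},\dots,v_{i_k})]\leftrightarrow[R]\bigr).\tag{2}$$
The *existential laws* are the pairs $(v_i,\,[\exists v_i\psi]\to[\psi])$ and $(s,\,[s\approx s'])$. A pair $(s,\beta)$ says that $\beta$ can always be made true by changing the coordinate of sort $s$.

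### The problem $\Pi_e$

We use the following *labels*:

- the *colours* $c\in\mathsf S\cup\{\star\}$, and $\mathrm{Full}_c$ for each colour;
- $T^0$ and $T^1$ for each table $T$;
- $W_\lambda$ for each existential law $\lambda$;
- $\mathrm{In}_s$ for $s\in\{d,v_1,v_2,v_3\}$, and one more label $N$.

A set of labels is *mixed* if it contains both $T^0$ and $T^1$ for some $T$. It is *pure* if it includes $\mathsf S$ and is not mixed. Let $P$ consist of the sets $t$ of labels satisfying (P1)–(P4), ordered by inclusion.

**(P1)** $t$ contains a colour. It contains $T^0$ or $T^1$ iff it includes the support of $T$. A pure $t$ therefore gives every table a truth value.

**(P2)** For $\lambda=(s,\beta)$: if $\mathsf S\cup\{\mathrm{Full}_s\}\subseteq t$ then $W_\lambda\in t$, and if $W_\lambda\in t$ then $\mathsf S\subseteq t$. If $N\in t$, then $t$ contains all colours.

**(P3)** If $t$ is pure, it satisfies the universal laws and each $W_{(s,\beta)}\to\beta$.

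**(P4)** If $t$ is pure and $\star\in t$, it satisfies
$$[d\approx v_i]\to(\mathrm{In}_d\leftrightarrow\mathrm{In}_{v_i})\quad(i\le3),$$
$$[\mathrm{Meet}]\to(\mathrm{In}_{v_3}\leftrightarrow\mathrm{In}_{v_1}\wedge\mathrm{In}_{v_2}),\qquad[\mathrm{Join}]\to(\mathrm{In}_{v_3}\leftrightarrow\mathrm{In}_{v_1}\vee\mathrm{In}_{v_2}),$$
$$[\mathrm{Zero}]\to\neg\mathrm{In}_{v_1},\qquad[\mathrm{One}]\to\mathrm{In}_{v_1},$$
$$[\mathrm{Gap}]\wedge\mathrm{Full}_\star\to\mathrm{In}_{v_1},\qquad N\leftrightarrow[\mathrm{Gap}]\wedge\mathrm{In}_{v_1}.$$

We identify a label with the up-set of those $t$ that contain it. "$A$ is confined to $C$" denotes the requirement $(A,\text{has a colour outside }C)$. The requirements are these.

**(R1)** For distinct colours $c,c'$, the property of having both is confined to $\{c,c'\}$.

**(R2)** $\mathrm{Full}_c$ is confined to $\{c\}$, each $T^\varepsilon$ to the support of $T$, and $\mathrm{In}_s$ to $\{\star,s\}$.

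**(R3)** $(\text{includes }\mathsf S,\text{mixed})$, each $(W_\lambda,\text{mixed})$, and $(N,\mathrm{In}_{v_2})$.

### Proof of Proposition 4.1(a)

Take a model as in ($\theta$1), with domain $D$. Note that $|D|\ge2$. Tables have their evident values on tuples from $D$, with $\approx$ read as equality, and all the laws hold.

Write the points of $G*M_{|\mathsf S||D|}$ as $(x,(Z_s)_{s\in\mathsf S})$, where $x\in G^+$ is the $\star$-coordinate and $Z_s\subseteq D$. A *selection* is an element of $\prod_sZ_s$. Give the point the following labels:

- the colours of its present coordinates;
- $\mathrm{Full}_c$ if coordinate $c$ is as large as possible;
- $T^\varepsilon$ if all $Z_s$ in the support of $T$ are nonempty, and either one of them has at least two elements or $T$ has value $\varepsilon$ on the unique tuple they determine;
- $W_{(s,\beta)}$ if some selection satisfies $\beta$;
- $\mathrm{In}_s$ if $x\in u$ for some $u\in Z_s\cap U(G)$;
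- $N$ if some selection $b$ has $\mathrm{Gap}(b_{v_1},b_{v_2})$ and $x\in b_{v_1}$.

This labelling is monotone, and a point is pure iff every $Z_s$ is a singleton. Conditions (P1)–(P4) follow.

Witnesses for (R1) and (R2) are obtained by deleting coordinates. Witnesses for (R3) are obtained by shrinking to a suitable selection $b$. In the case of $N$, also lower $x$ to the point $t$ with $b_{v_1}={\uparrow}t$.

No atom has a label $\mathrm{Full}_c$, since $|G|,|D|\ge2$. All other requirements concern points with at least two colours. The root has every label. So the labelling is a solution. ∎

### Proof of Proposition 4.1(b)

*Step 1: separating the colours.* Pull the solution back along an exact cover with factors in $\mathcal K$. For $M_n$ use the identity cover. By (P1) and (R1), each atom has exactly one colour, and by exactness the atoms of one factor have the same colour.

By (R2), for each colour $c$ there is a point $y_c$ with label $\mathrm{Full}_c$ and no colour other than $c$. Every point of $Y_c={\downarrow}y_c$ then has exactly the colour $c$. The points $y_c$ involve disjoint sets of factors, so the join $Y$ of the $Y_c$ is a cone of the cover. We work in $Y$.

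The colours of $y\in Y$ are exactly its present coordinates. They include these by monotonicity. Suppose $y$ had a further colour $c$, and let $c'$ be present in $y$. By (R1), some $y'\le y$ has exactly the colours $c,c'$. Its only present coordinate is $c'$, so $y'\in Y_{c'}$, a contradiction.

It follows from (R2) that $T^\varepsilon$ depends only on the coordinates in the support of $T$, and that $\mathrm{In}_s$ depends only on the coordinates $\star,s$.

*Step 2: the laws hold.* Let $V_s$ be the set of atoms of $Y_s$. An *assignment* is a point $b\in\prod_{s\in\mathsf S}V_s$, with $\star$ absent. No smaller point has all the colours in $\mathsf S$, so $b$ is pure by (R3). For $x\in Y_\star$, the point $(x,b)$ is pure with the same table values. Thus the tables are functions of assignments, depend only on their supports, and obey the universal laws.

Let $\lambda=(s,\beta)$ be an existential law. Replacing $b_s$ by $y_s$ gives a point with label $W_\lambda$. By (R3), (P2) and (P3), some pure point below it satisfies $\beta$. Any assignment below that point has the same table values, and differs from $b$ at most in sort $s$. So the existential laws hold too.

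*Step 3: a model of $\theta$.* Fix the coordinates $o,o'$ from now on. For $a\in V_d$, choose $\omega_j(a)\in V_{w_j}$ with $a\approx\omega_j(a)$. Define a structure $\mathfrak A$ on $V_d$ by
$$R(a_1,\dots,a_k)\iff[R](\omega_1(a_1),\dots,\omega_k(a_k)).$$
We claim that if $a_i\approx b_{v_i}$ for all $i$, then for every $\psi\in\Psi$,
$$\mathfrak A\models\psi(a_1,\dots,a_r)\iff[\psi](b).\tag{3}$$

For $\psi=R(v_{i_1},\dots,v_{i_k})$, set $b_{w_j}=\omega_j(a_{i_j})$, which does not affect $[\psi](b)$. Law (1) gives $b_{v_{i_j}}\approx b_{w_j}$, and then (2) gives (3). The Boolean steps are immediate.

For the quantifier step, the laws show that $[\exists v_i\psi](b)$ holds iff $[\psi]$ holds at some $v_i$-variant of $b$. They also show that every element of $V_d$ has an $\approx$-partner in $V_{v_i}$, and conversely. This proves (3).

Hence $\mathfrak A\models\theta$. By ($\theta$2), we may assume $U(G)\subseteq\mathfrak A$ for some $G\in\mathcal F_e$.

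*Step 4: the morphism.* For $x\in Y_\star$, let $\mathfrak p(x)$ be the set of $u\in U(G)\subseteq V_d$ such that $(x,u)$ has the label $\mathrm{In}_d$. Whenever $i\le 3$ and $u\approx b_{v_i}$, the first line of (P4) shows that $(x,b)$ has $\mathrm{In}_{v_i}$ iff $u\in\mathfrak p(x)$.

By (3) and (P4), $\mathfrak p(x)$ is therefore a prime filter of the lattice $U(G)$. So $\mathfrak p(x)=\{u:\varphi(x)\in u\}$ for a unique $\varphi(x)\in G$. The map $\varphi$ is monotone.

Given $t\in G$, choose $b$ with ${\uparrow}t\approx b_{v_1}$ and ${\uparrow}t\setminus\{t\}\approx b_{v_2}$. Then $[\mathrm{Gap}](b)$ holds, so (P4) gives $t\le\varphi(y_\star)$. Thus $\varphi$ preserves the root.

If $t\le\varphi(x)$, then $(x,b)$ has the label $N$. By (R3), some point below it has $N$ but not $\mathrm{In}_{v_2}$. By (P2), that point is $(x',b)$ for some $x'\le x$. By (P4), $\varphi(x')=t$.

So $G$ is an image of $Y_\star$. This frame is a cone of the cover, so it lies in $\mathcal K$, and it is some $M_m$ with $m\le n$ when $X=M_n$. ∎

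## 5. A normal form that every model satisfies

Let $\mathbf3$ be the chain $0<1<2$. A *specification* is a finite poset $Q$ with a greatest element $\top$, together with monotone maps $\pi_j:Q\to\mathbf3$ such that $\pi_j(\top)=2$. Here $j$ ranges over a finite set $J$.

A *realization* on $X$ is a monotone map $\tau:X\to Q$ such that every $\pi_j\tau$ is a morphism. A *marking* of $\tau$ is an up-set $\eta\subseteq\tau^{-1}(\top)$ such that each point of $\eta$ lies above a point of $\tau^{-1}(\top)\setminus\eta$. In particular, $\eta$ contains no atoms.

**Lemma 5.1.** From a problem $\Pi$ one can compute a specification with the following properties.

(a) There is a definable labelling $(\tau,\eta)$ over the class of all frames that is a marked realization in every model. If $X$ has a solution of $\Pi$, then $\eta$ is nonempty in some model on $X*M_2$.

(b) If $X$ has a realization with $\pi_j\tau(\text{root})=2$ for all $j$, then some cone of $X$ has a solution of $\Pi$.

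*Proof.* Add the requirement $(A_0,B_0)=(\bigcap_jA_j,\emptyset)$, under a new index $0$. This changes neither the solutions nor the partial solutions. Let $J$ index all the requirements.

On $P$, let $\pi_j$ be $0$ outside $A_j$, $1$ on $A_j\setminus B_j$, and $2$ on $A_j\cap B_j$. Put $Q=P\sqcup\{0,2\}^J$, with $\pi_j(v)=v_j$ on the second part. Each part keeps its order. For $p\in P$ and $v\in\{0,2\}^J$, put $p<v$ iff $\pi_j(p)\le v_j$ for all $j$.

(a) Use variables $q,q'$ and $q_p$ for $p\in P$. Call a point $x$ of a model *sound* if:

- $x$ satisfies $q'$;
- for each $y\le x$, the set $\{p:y\not\models q_p\}$ equals ${\downarrow}\sigma(y)$ for some $\sigma(y)\in P$;
- the resulting monotone map $\sigma$ is a partial solution on ${\downarrow}x$.

The sound points form a down-set defined by a condition. Here the clause about atoms is expressed by $\Box\Diamond(\sigma\notin A_j)$.

For sound $x$ put $\tau(x)=\sigma(x)$. For other $x$, let $\tau(x)\in\{0,2\}^J$ have $j$-th entry $2$ iff some sound $y\le x$ has $\sigma(y)\in A_j$. Then $\tau$ is definable and monotone.

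If $\pi_j\tau(x)\ge1$, then some sound $y\le x$ has $\pi_j\tau(y)=1$, and $\pi_j\tau$ is $0$ on the atoms of $y$. So $\tau$ is a realization. The condition $\neg q\wedge\Diamond(q\wedge(\tau=\top))$ defines a marking $\eta$.

Given a solution $\sigma$ on $X$, define a model on $X*M_1*M_1$ as follows. Make $q_p$ true exactly on $\{x\in X:p\not\le\sigma(x)\}$, make $q'$ true exactly on $X$, and make $q$ true exactly on $X*M_1$. Then $\tau=\top$ at the root of $X*M_1$, so the root of the whole frame is in $\eta$.

(b) Since $\pi_0\tau$ is a morphism, $\pi_0\tau(x)=1$ for some $x$. Then $\tau(x)\in A_0\subseteq P$, so $\tau$ maps ${\downarrow}x$ into $P$. Each $\pi_j\tau$ vanishes on atoms and takes the value $1$ below every point where it is positive. So $\tau$ is a solution on ${\downarrow}x$. ∎

## 6. Turning a specification into one frame

Fix a specification. We need a finite frame that forces each $\pi_j\tau$ to be a morphism without forcing $\tau$ to be one.

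The frame will record the values $\pi_j\tau$, a set $O$ of switches that are on, and a flag $\rho$. When $\rho=0$, an auxiliary factor of "keys" can lower the recorded values freely. When $\rho=1$ and two switches are on, all values are saturated. Only when $\rho=1$ and $O=\{j\}$ must the $j$-th value be lowered by moving in $X$.

### Keys

Let $I=J\sqcup I_0\sqcup I_2$, where $|I_0|=|I_2|=2$. Let $\pi_i$ be constantly $0$ for $i\in I_0$ and constantly $2$ for $i\in I_2$.

A *record* is a pair $(p,\alpha)\in Q^+\times\mathbf3^I$. It is *valid* if it satisfies:

> If $\alpha_i=0$ for both $i\in I_0$ and $\alpha_i=2$ for both $i\in I_2$, then $p\in Q$ and $\alpha_j=\pi_j(p)$ for all $j\in J$.

For a map $g$ from $Q\times\mathbf3^I$ to records, write $g_\bullet$ and $g_i$ for its components. Define
$$g^*_\bullet(q,\ell)=\begin{cases}q&\text{if }\ell=0,\\ \top&\text{otherwise,}\end{cases}\qquad g^*_i(q,\ell)=\max\Bigl(\pi_i(q),\max_{j\in I\setminus\{i\}}\ell_j\Bigr).$$

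A *key* is a monotone map $g\le g^*$ whose values are valid records and whose component $g_i$ does not depend on $\ell_i$, for each $i\in I$.

The map $g^*$ is a key, because if both of its $I_0$-components vanish then $\ell=0$. The constant map $(\varnothing,0)$ is also a key. So the keys, ordered pointwise, form a frame $K$ with a least element.

### The frame $H$

Let $\Gamma=\{a,k\}\sqcup I$. Given $C\subseteq\Gamma$, call $i\in I$ *visible* if $\Gamma\setminus\{i\}\subseteq C$.

The frame $H$ consists of tuples $(C,h,O,\rho,p,\alpha)$, ordered componentwise. Here $C\subseteq\Gamma$ is nonempty, $h,\rho\in\{0,1\}$, $O\subseteq C\cap I$, and $(p,\alpha)$ is a valid record. We require:

**(H1)** If $h=1$ then $a\in C$. If $\rho=1$ then $k\in C$ and $O$ is nonempty.

**(H2)** $\alpha_i=0$ unless $i$ is visible, and $p=\varnothing$ unless $C=\Gamma$.

**(H3)** Suppose $\rho=1$. If $C=\Gamma$, then $p=\top$. A visible $i$ has $\alpha_i=2$ in each of these cases: $O\not\subseteq\{i\}$; $i\in I_2$; $i\in J$ and $h=1$.

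The tuple with all entries maximal is the root. The atoms are the tuples with $|C|=1$ and all other entries minimal, and we identify them with the elements of $\Gamma$.

The restriction $t|C'$ is obtained by intersecting $C$ and $O$ with $C'$, and resetting to their minimum exactly those entries that (H1) and (H2) force to be minimal. This preserves (H3). It also preserves validity, since at most one index is visible when $C\ne\Gamma$.

### Maps onto $H$

Let $\Omega$ be the join of $K$ and one copy of the chain $0<1<2<3$ for each $i\in I$. Let $(\tau,\eta)$ be a marked realization on $X$.

Write the points of $X*\Omega$ as $(x,g,n)$, with coordinates indexed by $a$, $k$ and $I$. Put $\ell_i=\min(n_i,2)$, or $\ell_i=0$ if $n_i$ is absent. Define $f(x,g,n)$ as follows:

- $C$ is the set of present coordinates;
- $h=1$ iff $x\in\eta$;
- $O=\{i:n_i=3\}$;
- $\rho=1$ iff $g=g^*$ and $O$ is nonempty;
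- $p=g_\bullet(\tau(x),\ell)$ if $C=\Gamma$, and $p=\varnothing$ otherwise;
- $\alpha_i=g_i(\tau(x),\ell)$ if $i$ is visible, and $\alpha_i=0$ otherwise.

**Lemma 6.1.** The map $f:X*\Omega\to H$ is a morphism. It is onto if $\eta$ is nonempty.

*Proof.* The record of $f(x,g,n)$ is either a value of $g$ or has at most one nonzero $\alpha_i$. So it is valid. Conditions (H1) and (H2) are clear, and (H3) follows from the definition of $g^*$. The map $f$ is monotone, and it preserves the root if $\eta$ is nonempty.

Let $t'=(C',h',O',\rho',p',\alpha')\le f(x,g,n)$. We lower $(x,g,n)$ until its image is $t'$. First make three changes.

1. Delete the coordinates outside $C'$.
2. For $i\in(C'\cap I)\setminus O'$, replace $n_i$ by $\min(n_i,2)$.
3. If $x\in\eta$ and $h'=0$, lower $x$ to a point of $\tau^{-1}(\top)\setminus\eta$.

Now $(C,h,O)=(C',h',O')$. We still have $t'\le f(x,g,n)$, by (H1), (H2) and the independence of $g_i$ from $\ell_i$.

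*Case $\rho'=0$.* If $a$ or $k$ is absent, both records are minimal, and it suffices to replace $g$, if present, by the least key. Otherwise define
$$g'_\bullet(q,m)=\begin{cases}p'&\text{if }q\ge\tau(x)\text{ and }m\ge\ell,\\ \varnothing&\text{otherwise,}\end{cases}$$
$$g'_i(q,m)=\begin{cases}\alpha'_i&\text{if }q\ge\tau(x)\text{ and }m_j\ge\ell_j\text{ for all }j\ne i,\\ 0&\text{otherwise.}\end{cases}$$
The map $g'$ is monotone, and $g'_i$ does not depend on $m_i$. The same two properties of $g$ give $g'\le g$. Each value of $g'$ is either $(p',\alpha')$ or has at most one nonzero $\alpha$-entry, so it is valid. Thus $g'$ is a key.

Also $g'\ne g^*$, because for $i\in I_0$ the component $g^*_i$ takes three values and $g'_i$ at most two. Hence $f(x,g',n)=t'$.

*Case $\rho'=1$.* Then $g=g^*$. By (H2) and (H3), the entries $C,h,O,\rho$ determine the whole record, with one possible exception. The exception is $\alpha_i$ when $O=\{i\}$, $i$ is visible, and either $i\in I_0$, or $i\in J$ and $h=0$.

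In that situation,
$$\alpha'_i\le\max\bigl(\pi_i\tau(x),\max_{j\ne i}n_j\bigr).$$
Replace each $n_j$ with $j\ne i$ by $\min(n_j,\alpha'_i)$. If $\pi_i\tau(x)>\alpha'_i$, then $i\in J$ and $x\notin\eta$. In this case, since $\pi_i\tau$ is a morphism, we can lower $x$ so that $\pi_i\tau(x)=\alpha'_i$.

These changes preserve $C,h,O,\rho$ and make $\alpha_i=\alpha'_i$. So the image is $t'$. ∎

### Recovering a realization

**Lemma 6.2.** Let $\mathcal K$ be good, and let $H$ be an image of $X\in\mathcal K$. Then some $X'\in\mathcal K$ has a realization with $\pi_j\tau(\text{root})=2$ for all $j\in J$. If $X=M_n$, one can take $X'=M_m$ with $m<n$.

*Proof.* Compose with an exact cover of $X$, using the identity for $M_n$, and group the factors by the images of their atoms. This gives an exact cover $F$ of $H$ with factors $Y_c\in\mathcal K$, for $c\in\Gamma$, where the atoms of $Y_c$ go to $c$. If $X=M_n$, then $Y_a$ is a smaller Medvedev frame.

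We regard the entries of $F(y)$ as functions of $y$. Then $C$ is the set of present coordinates. Lemma 2.2 and the description of restrictions in $H$ show that:

- $h$ depends only on $y_a$;
- whether $i\in O$ depends only on $y_i$, and we call $y_i$ *on* if $i\in O$;
- $\alpha_i$ does not depend on $y_i$;
- if $y_i$ is on, then $\rho(y)=\rho(y_k,y_i)$.

Let $r\in Y_k$, and let $w\in Y_i$ and $w'\in Y_j$ be on, with $i\ne j$. Then
$$\rho(r,w)=\rho(r,w,w')=\rho(r,w').$$
Since $|I|\ge2$, this value is independent of the choice of $i$ and of the on point $w$. Call $r$ *active* if the value is $1$. The root of $Y_k$ is active.

Choose:

- a minimal active $r\in Y_k$;
- a minimal $x^*\in Y_a$ with $h(x^*)=1$;
- for each $i\in I$, a minimal on point $w_i\in Y_i$, and an atom $b_i\in Y_i$.

Atoms are not on. For $x\in X'={\downarrow}x^*$, put $z(x)=(x,r,(b_j)_{j\in I})$. Let $z_i(x)$ be $z(x)$ with $b_i$ replaced by $w_i$. These two points have the same $\alpha_i$, which we call $\alpha_i(x)$.

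The point $z_i(x)$ has $C=\Gamma$, $O=\{i\}$ and $\rho=1$. Minimality of $r$, $w_i$ and the $b_j$ gives:

$(\S)$ Every point below $z_i(x)$ with $C=\Gamma$ and $\rho=1$ is $z_i(x')$ for some $x'\le x$.

For $i\in I_2$, (H3) gives $\alpha_i(x)=2$ for all $x\in X'$.

For $i\in I_0$, lower the entry $\alpha_i$ of $F(z_i(x^*))$ to $0$. The result satisfies (H1)–(H3). Its record is valid because the other $I_0$-entry is $2$. By $(\S)$ it equals $F(z_i(x'))$ for some $x'\le x^*$. Since $h(x')=1$, we have $x'=x^*$. Thus $\alpha_i(x^*)=0$, and by monotonicity $\alpha_i$ vanishes on $X'$.

For $j\in J$, (H3) gives $\alpha_j(x^*)=2$. Given $v<\alpha_j(x)$, change $F(z_j(x))$ by setting $h=0$ and $\alpha_j=v$. The result is in $H$, its record being valid because both $I_0$-entries are $2$. By $(\S)$, some $x'\le x$ has $\alpha_j(x')=v$. So $\alpha_j:X'\to\mathbf3$ is a morphism.

Finally, let $\tau(x)$ be the $p$-entry of $F(z(x))$. The map $\tau$ is monotone. Validity of the record of $F(z(x))$ gives $\tau(x)\in Q$ and $\pi_j\tau(x)=\alpha_j(x)$ for all $j\in J$. So $\tau$ is the required realization. ∎

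## 7. Self-reference

Let $H_e$ be the frame obtained from $\Pi_e$ by §§5–6. It is computable from $e$ and has at least two points.

**Proposition 7.1.**

(a) If $G\in\mathcal F_e$, then $H_e$ has an exact cover with factors in $\langle G\rangle$.

(b) If a good class $\mathcal K$ contains a member of $\mathcal F_e$, then every cone of $H_e$ is definable over $\mathcal K$.

(c) If $H_e$ is an image of a member of a good class, then so is some member of $\mathcal F_e$.

(d) If $H_e$ is an image of $M_n$, then some member of $\mathcal F_e$ is an image of $M_m$ for some $m<n$.

*Proof.* Parts (c) and (d) follow from Lemma 6.2, Lemma 5.1(b) and Proposition 4.1(b), in that order.

For (a) and (b), let $(\tau,\eta)$ be the definable marked realization of Lemma 5.1(a). Let $G\in\mathcal F_e$, with $G\in\mathcal K$ in case (b). By Proposition 4.1(a) and Lemma 5.1(a), $\eta$ is nonempty in a model on some $X_0=G*M_n*M_2\in\langle G\rangle$. Lemma 6.1 gives an onto morphism $f:X_0*\Omega\to H_e$.

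(a) All atoms of $X_0$ go to the atom $a$. Each factor of $\Omega$ has a least element. Covering these factors by Medvedev frames, using Lemma 2.1, gives the exact cover.

(b) Let $t\in H_e$, and suppose first that $t$ has $h=0$. For an atom $x$ of $X_0$, all entries of $f(x,\text{root of }\Omega)$ except $h$ are maximal. So ${\downarrow}t$ is an image of a cone of $\{x\}*\Omega$, and is definable by $(\ddagger)$.

Now suppose that $t$ has $h=1$. Write $t=f(x,s)$, so that $x\in\eta$ and $\tau(x)=\top$. In any model, the map of Lemma 6.1 depends on its first coordinate only through the value of $\tau$ and membership in $\eta$. This dependence is monotone and is the same in all models, and both data are maximal at $x$.

Hence, for every model on every $X\in\mathcal K$, that map restricts to a morphism $X*{\downarrow}s\to{\downarrow}t$. It is onto for our model on $X_0$. If $s=\varnothing$, read $X*{\downarrow}s$ as $X$, and we are done. Otherwise ${\downarrow}s$ is definable by $(\ddagger)$, and Lemma 3.2 applies. ∎

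**Corollary 7.2.** Let $E$ be a nonempty set of indices, and let $\mathcal G=\{H_e:e\in E\}$. Suppose that $\mathcal F_e$ meets $\mathcal G$ for every $e\in E$. Then $\langle\mathcal G\rangle$ is good, and its logic is a Friedman logic.

*Proof.* Goodness follows from Proposition 7.1(a) and $(\dagger)$. By Proposition 7.1(b), all cones of members of $\mathcal G$ are definable, and hence so are their joins. Apply Lemma 3.1. ∎

**Proof of Theorem 1(b).** By Kleene's recursion theorem, there is an $e$ with $\mathcal F_e=\{H_e\}$. By Corollary 7.2, $\operatorname{Log}\langle H_e\rangle$ is a Friedman logic. It is the logic of the frames $H_e*\dots*H_e$.

If $H_e$ validated $\mathsf{ML}$, there would be a least $n$ such that $H_e$ is an image of $M_n$. This contradicts Proposition 7.1(d). ∎

**Proof of Theorem 1(a).** Jockusch and Soare [6] constructed an axiomatizable, essentially undecidable theory whose distinct complete extensions are Turing incomparable. Its completions form a nonempty $\Pi^0_1$ class with no computable member, hence with no isolated member. So there is a computable tree $\mathcal T\subseteq2^{<\omega}$ with $2^{\aleph_0}$ infinite paths, any two of which are Turing incomparable.

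By the recursion theorem there is a total computable function $s\mapsto e(s)$ on $2^{<\omega}$ such that, writing $H^s=H_{e(s)}$,
$$\mathcal F_{e(s)}=\{H^{s'}:s'\in\{s0,s1\}\cap\mathcal T\}.$$
In detail, let $u(i,s)$ be a computable index for the set of frames $H_{\varphi_i(s')}$ with $s'\in\{s0,s1\}\cap\mathcal T$ and $\varphi_i(s')$ defined. Here $\varphi_i$ is the $i$-th partial computable function. Choose $i$ with $\varphi_i=u(i,\cdot)$, and put $e=\varphi_i$.

For a path $\xi$, let
$$\mathcal K_\xi=\langle\{H^s:s\subset\xi\}\rangle,\qquad L_\xi=\operatorname{Log}\mathcal K_\xi.$$
By Corollary 7.2, $\mathcal K_\xi$ is good and $L_\xi$ is a Friedman logic. It has the finite model property by definition. We claim that for $s\in\mathcal T$,
$$H^s\models L_\xi\iff s\subset\xi.\tag{4}$$

The direction from right to left is clear. For the converse, let $W$ be the set of $s\in\mathcal T$ with $H^s\models L_\xi$. By Jankov's theorem, $s\in W$ iff $H^s$ is an image of a member of $\mathcal K_\xi$. So $W$ is c.e. in $\xi$.

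By Proposition 7.1(c), every member of $W$ has a child in $W$. Starting from $s\in W$, and repeatedly waiting for a child to be enumerated, we compute from $\xi$ a path through $s$. That path is Turing reducible to $\xi$, so it equals $\xi$. This proves (4).

If $\xi\ne\zeta$, choose $s\subset\xi$ with $s\not\subset\zeta$. Then $H^s$ validates $L_\xi$ but not $L_\zeta$, so $L_\zeta\not\subseteq L_\xi$. ∎

**Proof of Theorem 2.** The set is c.e. by Jankov's theorem. Given a Turing machine, compute $e$ such that $\mathcal F_e=\{M_2\}$ if the machine halts, and $\mathcal F_e$ is empty otherwise. By Proposition 7.1(a) and (d), $H_e$ is an image of a Medvedev frame iff the machine halts. The second formulation follows because a frame validates $\mathsf{ML}$ iff its Jankov formula is not in $\mathsf{ML}$. ∎

## 8. The modal problem

A solution of Friedman's Problem 42 is a set $M$ of modal formulas that contains all variables, respects the classical truth tables, and satisfies
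$$\Box A\in M\iff\sigma A\in M\text{ for every substitution }\sigma.$$
Prucnal [13] gave a criterion for obtaining such sets from solutions of Problem 41. For our classes the transfer is direct.

**Corollary 8.1.** Problem 42 has $2^{\aleph_0}$ solutions containing Grzegorczyk's logic $\mathsf{Grz}$.

*Proof.* In this proof valuations are arbitrary. Let $\Lambda\supseteq\mathsf{Grz}$ be the modal logic of $\mathcal K=\mathcal K_\xi$. Define $M$ by making all variables true, following the truth tables, and putting $\Box A\in M$ iff $A\in\Lambda$.

Let $B$ be a formula and $W$ a model over $\mathcal K$. Form the join of $W$, one extra point, and a countermodel for each $A\notin\Lambda$ such that $\Box A$ is a subformula of $B$. Keep the valuations on these cones, and make all variables true elsewhere. By induction on subformulas, the root satisfies $B$ iff $B\in M$.

In particular $\Lambda\subseteq M$. So if $\Box A\in M$, every substitution instance of $A$ is in $M$.

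Conversely, suppose $A\notin\Lambda$. Then $A$ fails at the root of some $(G,V)$ with $G\in\mathcal K$. In the conditions defining $G$, replace each variable $q$ by $\Box q$. They now define a morphism $f$ to $G$ in every modal model over $\mathcal K$, and $f$ is onto in some model $W$.

Let $\sigma(p)$ define $f^{-1}(V(p))$. In every model over $\mathcal K$ having $W$ as a cone, $f$ preserves the root, so $\sigma A$ fails there. The construction above, with $B=\sigma A$, gives $\sigma A\notin M$.

Thus $M$ is a solution. It determines $\Lambda$, hence $L_\xi$, hence $\xi$. ∎
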